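\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dl}{dlog}
\newcommand{\B}{{\rm B}}
\newcommand{\Bb}{\overline{\rm B}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bF}{\mathbb F}
\newcommand{\LL}{\mathbb L}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Relative Milnor $K$-groups and differential forms]{Relative Milnor $K$-groups and differential forms: optimal stability and non-split extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

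\begin{document}

\begin{abstract}
Let $I$ be an ideal in a commutative ring $R$ such that $I^N=0$ and $N!$ is invertible. Gorchinskiy and Tyurin proved that the Bloch map $K^M_{n+1}(R,I)\to\Omega^n_{R,I}/d\,\Omega^{n-1}_{R,I}$ is an isomorphism if $R\to R/I$ splits and $R$ is weakly $5$-fold stable. We replace stability by a necessary and sufficient condition on the units of $R/I$. It follows that weak $4$-fold stability suffices, while weak $3$-fold stability does not. We also remove the splitting. For any nilpotent ideal in a $\Q$-algebra with many units, for example a semi-local one, $K^M_{n+1}(R,I)$ is the kernel of $\Omega^n_R/d\,\Omega^{n-1}_R\to\Omega^n_{R/I}/d\,\Omega^{n-1}_{R/I}$. This fails for weakly stable $\Q$-algebras and in positive characteristic, where a derived version holds instead.
\end{abstract}

\maketitle

\section{Introduction}

The Milnor $K$-groups $K^M_n(R)$ of a commutative ring $R$ are defined by generators and relations, yet they can rarely be computed. Their infinitesimal part is more accessible. If $I\subset R$ is a nilpotent ideal and enough integers are invertible, one can take logarithms of elements of $1+I$ and thereby pass from symbols to differential forms.

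Suppose that $I^N=0$, that $N!$ is invertible in $R$, and that $R\to R/I$ has a section. Gorchinskiy and Tyurin~\cite{GT} constructed in this setting the Bloch map
$$
\B\;:\;K^M_{n+1}(R,I)\longrightarrow\Omega^n_{R,I}/d\,\Omega^{n-1}_{R,I}\,.
$$
They proved that it is an isomorphism when $R$ is weakly $5$-fold stable. Some assumption on units is unavoidable, because only units enter the Steinberg relations. They also showed that $\B$ need not exist without a section, and they asked for a formulation valid in the non-split case, proposing two candidates~\cite[Rem.\,2.13]{GT}.

\medskip

Our first result determines which assumption on units is needed. The Bloch map is an isomorphism in all degrees for all such extensions of a ring $S$ if and only if $S$ satisfies three explicit conditions. Equivalently, it suffices to test $K_2^M$ and $K_3^M$ of the dual numbers over $S$ (Theorem~\ref{thm:crit}). We deduce that weak $4$-fold stability is sufficient and that weak $3$-fold stability is not, even for $\Q$-algebras. For semi-local rings the only obstruction is the presence of two residue fields $\bF_3$ (Theorem~\ref{thm:stab}).

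Our second result concerns non-split extensions. For every nilpotent ideal in a $\Q$-algebra with many units, we prove that
$$
K^M_{n+1}(R,I)\simeq\Ker\big(\Omega^n_R/d\,\Omega^{n-1}_R\to\Omega^n_{R/I}/d\,\Omega^{n-1}_{R/I}\big)
$$
(Theorem~\ref{thm:Q}). The right hand side is the first candidate of~\cite{GT}. This formula does not extend to weakly stable $\Q$-algebras or to local rings of positive characteristic (Proposition~\ref{prop:counter}). The second candidate comes from the derived de Rham complex. We show that it computes a derived relative Milnor $K$-group whenever $N!$ is invertible and $R$ is weakly $4$-fold stable (Theorem~\ref{thm:der}).

\medskip

Let us place these results among earlier ones. In the split case, the relative Quillen group $K_2$ was expressed through differential forms by van der Kallen~\cite{vdK71}, Bloch~\cite{Bl}, and Maazen and Stienstra~\cite{MS}. For $5$-fold stable rings it agrees with the Milnor group~\cite{vdK77}, and Dribus~\cite{Dr} extended the resulting formula to all degrees. Weak stability was introduced by Morrow~\cite{Mo}. Gorchinskiy and Osipov~\cite{GO} treated dual numbers over weakly $5$-fold stable rings, and the proof in~\cite{GT} is a reduction to that case. To our knowledge, \cite[Theor.\,2.12]{GT} is the most general previous result on the bijectivity of $\B$; see also the introduction of~\cite{Pa}.

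From~\cite{GT} we take the existence of $\B$, but not its bijectivity. Like~\cite{GO}, we extract identities from perturbed Steinberg relations. The new point is that all the required identities are homogeneous components of a single relation, and hold with no assumption on units. The proof of Theorem~\ref{thm:Q} is not elementary. It rests on the cdh-descent theorems of Corti\~nas, Haesemeyer, Schlichting, and Weibel~\cite{CHSW},~\cite{CHW}. The same theorems underlie the motivic cohomology of Elmanto and Morrow~\cite{EM}, which gives a related description of Milnor $K$-groups of local rings.

We keep the invertibility of $N!$ throughout. It cannot be omitted: for $q>5$ a power of a prime $p$, the group $K_2^M(\bF_q[t]/(t^p))$ vanishes by~\cite{DS},~\cite{vdK77}, while $t^{p-1}dt$ is not exact. For the role of de Rham--Witt forms in that situation, see~\cite{RS},~\cite{GK},~\cite{Pa}. Also, outside the setting of Theorem~\ref{thm:Q}, our formula for non-split extensions concerns the derived group, of which $K^M_{n+1}(R,I)$ is only a quotient.

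\medskip

The results are stated in Section~\ref{sec:prelim}. Section~\ref{sec:rel} contains the identities in $K_2^M$. In Section~\ref{sec:crit} we use them to invert the Bloch map, and we show that our conditions are necessary. Section~\ref{sec:stab} deals with stability, and Section~\ref{sec:nonsplit} with non-split extensions.

\section{Preliminaries and statements of results}\label{sec:prelim}

Rings are commutative and unital, and differential forms are absolute. All our statements in degree $n=0$ amount to the bijectivity of the logarithm, so we assume that $n\geqslant1$.

\subsection{Milnor $K$-groups and the Bloch map}

Call $a\in R$ {\it special} if both $a$ and $1-a$ are invertible, and denote by $R^\flat$ the set of special elements. If $a$ is special, so are $1-a$ and $a^{-1}$. If $2$ is invertible, then $2$ and $-1$ are special. The graded ring $K^M_*(R)$ is the quotient of the tensor ring of $R^*$ by the two-sided ideal generated by $a\otimes(1-a)$, $a\in R^\flat$. As in~\cite{GT}, no skew-symmetry is imposed. For a nilpotent ideal $I\subset R$, put
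$$
K^M_n(R,I)=\Ker\big(K^M_n(R)\to K^M_n(R/I)\big),\qquad \Omega^n_{R,I}=\Ker\big(\Omega^n_R\to\Omega^n_{R/I}\big).
$$
The first group is generated by symbols with an entry in $1+I$, and the second equals $I\Omega^n_R+dI\wedge\Omega^{n-1}_R$, see~\cite[Lem.\,2.2, Lem.\,2.4]{GT}.

Suppose that $I^N=0$ and $N!$ is invertible, where $N\geqslant2$. The truncated exponential $x\mapsto e^x$ is an isomorphism $I\to1+I$. Write $\dl u=du/u$. Since $x^{N-1}dx=d(x^N)/N=0$, we have $\dl e^x=dx$.

The pair $(R,I)$ is a {\it split extension} of $S$ if $S\subset R$ is a subring and $R=S\oplus I$. In this case, by~\cite[Theor.\,2.10]{GT}, there is a unique homomorphism $\B\colon K^M_{n+1}(R,I)\to\Omega^n_{R,I}/d\,\Omega^{n-1}_{R,I}$ such that
\begin{equation}\label{eq:B}
\B\{u_1,\ldots,u_i,e^x,u_{i+1},\ldots,u_n\}=(-1)^i\,x\dl u_1\wedge\ldots\wedge\dl u_n
\end{equation}
for all $x\in I$ and $u_j\in R^*$. Modulo $d\,\Omega^{n-1}_{R,I}$ we have $dx\wedge\eta\equiv-x\,d\eta$. Hence, with or without a splitting, the forms in~\eqref{eq:B} generate $\Omega^n_{R,I}/d\,\Omega^{n-1}_{R,I}$ as soon as the forms $\dl u$ generate the $R$-module $\Omega^1_R$.

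Let $\e$ be a variable with $\e^2=0$. If $2$ is invertible in $S$, then $\omega\mapsto\e\omega$ identifies $\Omega^n_S$ with $\Omega^n_{S[\e],(\e)}/d\,\Omega^{n-1}_{S[\e],(\e)}$, see~\cite[Ex.\,2.9]{GT}.

\subsection{Conditions on units}

Let $S$ be a ring in which $2$ is invertible, and let $A\subset S$ be the subring generated by $S^\flat$. A group homomorphism $l$ from $S^*$ to an $S$-module is {\it admissible} if
$$
a\,l(a)+(1-a)\,l(1-a)=0\qquad\text{for all }a\in S^\flat.
$$
Let $\lambda\colon S^*\to L_S$ be the universal admissible homomorphism. Thus $L_S$ is the quotient of $S\otimes_\Z S^*$ by the submodule generated by the elements $a\otimes a+(1-a)\otimes(1-a)$. Consider the following conditions.
\begin{itemize}
\item[(U1)] The map $A\to S$ is an epimorphism of rings, that is, $s\otimes1=1\otimes s$ in $S\otimes_AS$ for all $s\in S$.
\item[(U2)] The map $L_S\to\Omega^1_S$, $\lambda(u)\mapsto\dl u$, is an isomorphism. Equivalently, every admissible homomorphism has the form $u\mapsto u^{-1}\partial u$ for a unique derivation $\partial$.
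\item[(U3)] The $S$-module $\Sym^2_S(\Omega^1_S)$ is generated by the squares $(da)^2$, $a\in S^\flat$.
\end{itemize}
Condition (U2) is the type of presentation used for fields by Bloch and Kato~\cite[Lem.\,4.2]{BK}.

\begin{definition}
A ring $R$ is {\it weakly $k$-fold stable}~\cite{Mo} if for all $r_1,\ldots,r_{k-1}\in R$ there is a unit $r$ such that all $r+r_i$ are units. A $\Q$-algebra $R$ has {\it many units}~\cite{Gu} if any finitely many surjective linear forms $R^m\to R$ take invertible values at some common vector.
\end{definition}

Weak stability is unaffected by factoring out a nilpotent ideal. Every semi-local $\Q$-algebra has many units. A $\Q$-algebra with many units is weakly $k$-fold stable for all $k$, as one sees from the forms $X$, $Y$, $Y+r_iX$.

\subsection{Main results}

\begin{theorem}\label{thm:crit}
For a ring $S$ in which $2$ is invertible, the following are equivalent:
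\begin{itemize}
\item[(a)] the Bloch map is an isomorphism for all $n$ and all split extensions $(R,I)$ of $S$ such that $I^N=0$ for some $N$ with $N!$ invertible in $S$;
\item[(b)] the Bloch map is an isomorphism for $(S[\e],(\e))$ and $n=1,2$;
\item[(c)] the ring $S$ satisfies {\rm (U1)}, {\rm (U2)}, and {\rm (U3)}.
\end{itemize}
The equivalence persists if one takes only $n=1$ in {\rm (a)} and {\rm (b)}, and omits {\rm (U3)}.
\end{theorem}

\begin{theorem}\label{thm:stab}
\hspace{0cm}
\begin{itemize}
\item[(i)] A weakly $4$-fold stable ring in which $2$ is invertible satisfies {\rm (U1)--(U3)}. Hence the Bloch map is an isomorphism for every split extension $(R,I)$ such that $I^N=0$, $N!$ is invertible, and $R$ is weakly $4$-fold stable.
\item[(ii)] A semi-local ring in which $2$ is invertible satisfies {\rm (U1)--(U3)} if and only if at most one of its maximal ideals has residue field $\bF_3$.
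\item[(iii)] There is a weakly $3$-fold stable $\Q$-algebra $S$ such that, for every $n\geqslant1$, the Bloch map for $(S[\e],(\e))$ is not injective.
\end{itemize}
\end{theorem}

We now drop the splitting. Below, $K_{n+1}$ denotes Quillen $K$-theory.

\begin{theorem}\label{thm:Q}
Let $I$ be a nilpotent ideal in a $\Q$-algebra $R$.
\begin{itemize}
\item[(i)] Formula~\eqref{eq:B} defines a homomorphism
$$
\Bb\;:\;K^M_{n+1}(R,I)\longrightarrow\Ker\big(\Omega^n_R/d\,\Omega^{n-1}_R\to\Omega^n_{R/I}/d\,\Omega^{n-1}_{R/I}\big).
$$
Its kernel coincides with the kernel of $K^M_{n+1}(R,I)\to K_{n+1}(R)$.
\item[(ii)] If $R$ has many units, in particular if $R$ is semi-local, then $\Bb$ is an isomorphism.
\end{itemize}
\end{theorem}

For the derived version we resolve a pair by split pairs, in the spirit of Keune's relative $K_2$~\cite{Ke}. For $k\geqslant0$, let $R_k$ be the ring of tuples $(r;r_0,\ldots,r_k)$ of elements of $R$ that are all congruent modulo $I$. Let $I_k$ be the ideal of tuples $(x;0,\ldots,0)$, $x\in I$. Omitting and repeating the $r_i$ makes $(R_\bullet,I_\bullet)$ a simplicial pair, augmented to $(R,I)$ by the coordinate $r$. Put
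$$
\widetilde K^M_{n+1}(R,I)=\pi_0\,K^M_{n+1}(R_\bullet,I_\bullet).
$$
This group maps onto $K^M_{n+1}(R,I)$, since generators lift. The map is bijective if $R\to R/I$ has a section, since a section provides an extra degeneracy. Let $\LL\Omega^\bullet_{R,I}$ be the homotopy fibre of the map $\LL\Omega^\bullet_R\to\LL\Omega^\bullet_{R/I}$ of derived de Rham complexes, and let $F^\bullet$ be its Hodge filtration.

\begin{theorem}\label{thm:der}
Suppose that $I^N=0$, that $N!$ is invertible in $R$, and that $R$ is weakly $4$-fold stable. Then there is a functorial isomorphism
$$
\widetilde K^M_{n+1}(R,I)\simeq H^0\Big({\rm cone}\big(F^{n+1}\LL\Omega^\bullet_{R,I}\to\LL\Omega^\bullet_{R,I}\big)[n]\Big).
$$
\end{theorem}

\section{Relations in the second Milnor $K$-group}\label{sec:rel}

In this section we assume only that $I^N=0$, $N\geqslant2$, and $N!$ is invertible in $R$. For $x,y\in I$ and $u\in R^*$, define elements of $K_2^M(R)$ by
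$$
[x,u]=\{e^x,u\},\qquad\la x,y\ra=\{e^x,e^y\}.
$$
As $I$ is a $\Z[1/N!]$-module, scalars from $\Z[1/N!]$ can be moved between the arguments of $\la\,,\ra$. Also, $\{e^x,-1\}=\{-1,e^x\}=0$, because $e^x$ is a square.

\subsection{Perturbation of a Steinberg relation}

\begin{lemma}\label{lem:skew}
For $x,y\in I$ and $a\in R^\flat$, we have $\la x,x\ra=0$, $\la x,y\ra=-\la y,x\ra$, and $\{a,e^x\}=-[x,a]$.
\end{lemma}
\begin{proof}
For special $c$, the equality $-c=(1-c)/(1-c^{-1})$ gives $\{c,-c\}=0$. Taking $c=ae^x$ and $c=a$, we get
$$
\{a,e^x\}+[x,a]+\la x,x\ra=0.
$$
Add the same relation for $-x$ to obtain $2\la x,x\ra=0$. This holds for all $x$, so $\la x,x\ra=4\la x/2,x/2\ra=0$. The other assertions follow.
\end{proof}

Let $a\in R^\flat$, $b=1-a$, and $z\in I$. The units $a(1+bz)$ and $b(1-az)$ add up to $1$. Expanding their symbol with the help of Lemma~\ref{lem:skew}, we see that
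\begin{equation}\label{eq:zeta}
\zeta(a,z):=[\log(1+bz),b]-[\log(1-az),a]+\la\log(1+bz),\log(1-az)\ra=0.
\end{equation}
Expand the truncated logarithms, and let $\zeta_j(a,z)$ be the sum of the terms of total degree $j$ in $z$. Then $\zeta_j(a,kz)=k^j\zeta_j(a,z)$ for $k\in\Z$, and
$$
\zeta_1(a,z)=[bz,b]+[az,a],\qquad\zeta_2(a,z)=[a^2z^2/2,a]-[b^2z^2/2,b]-\la bz,az\ra.
$$
For $a=-1$, relation~\eqref{eq:zeta} reads
\begin{equation}\label{eq:zeta1}
[\log(1+2z),2]+\la\log(1+2z),\log(1+z)\ra=0.
\end{equation}
The part of degree three of the second summand is
$$
\la2z,-z^2/2\ra+\la-2z^2,z\ra=\la z,z^2\ra.
$$

For a function $f$ on $I$ with values in an abelian group, its {\it third difference} at $(x,y,w)$ is
$$
f(x+y+w)-f(x+y)-f(x+w)-f(y+w)+f(x)+f(y)+f(w)-f(0).
$$
For $f(z)=\la z,z^2\ra$ it equals $2c(x,y,w)$, where
$$
c(x,y,w)=\la x,yw\ra-\la xy,w\ra-\la xw,y\ra.
$$

\subsection{Separation of homogeneous components}

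A priori, \eqref{eq:zeta} has components of degree up to $2N-2$, too many to be separated by inverting $N!$. The next lemma removes the excess. Compare it with~\cite[Cor.\,4.2]{GT}, which concerns truncated polynomials over weakly $5$-fold stable rings.

\begin{lemma}\label{lem:van}
If $x\in I^i$, $y\in I^j$, where $i,j\geqslant1$ and $i+j>N$, then $\la x,y\ra=0$.
\end{lemma}
\begin{proof}
Let $V_m$ be the subgroup generated by all $\la I^i,I^j\ra$ with $i,j\geqslant1$ and $i+j\geqslant m$. Since $V_{2N-1}=0$, it suffices to prove that $V_m=V_{m+1}$ for $m>N$.

Let $i+j=m$ and $x\in I^i$. If $j=1$, then $x=0$. Otherwise, take $y\in I^{j-1}$ and $w\in I$, and form the third difference of~\eqref{eq:zeta1} at $(x,y,w)$. After expansion, only the terms involving each of $x,y,w$ survive. Those coming from the first summand vanish, since $xyw\in I^m=0$. Those coming from the second summand add up to $2c(x,y,w)$ in degree three, and lie in $V_{m+1}$ in higher degrees. Replacing $x$ by $x/2$, we conclude that $c(x,y,w)\in V_{m+1}$.

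Now $xy\in I^{m-1}=0$, so $\la x,yw\ra\equiv\la xw,y\ra$ modulo $V_{m+1}$. Therefore $\la I^i,I^j\ra$ lies in the subgroup generated by $\la I^{i+1},I^{j-1}\ra$ and $V_{m+1}$. Induction on $j$ finishes the proof.
\end{proof}

\begin{proposition}\label{prop:rel}
For all $a\in R^\flat$ and $x,y,w\in I$, we have
\begin{align}
&[ax,a]+[(1-a)x,1-a]=0,\label{eq:r1}\\
&\la x,ay\ra=\la ax,y\ra+[axy,a],\label{eq:r2}\\
&\la x,yw\ra=\la xy,w\ra+\la xw,y\ra.\label{eq:r3}
\end{align}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:van}, $\zeta_j=0$ for $j>N$. Hence $\sum_{j=1}^Nk^j\zeta_j(a,z)=0$ for $k=1,\ldots,N$. The determinant $\Delta$ of the matrix $(k^j)$ is invertible in $\Z[1/N!]$, and it kills every $\zeta_j(a,z)$. Thus $\zeta_j(a,z)=\Delta^j\zeta_j(a,z/\Delta)=0$ for all $j$.

The vanishing of $\zeta_1$ is~\eqref{eq:r1}. Applied to $x=bz^2/2$, it gives $[b^2z^2/2,b]=-[abz^2/2,a]$. Also, $\la bz,az\ra=\la z,az\ra$ by Lemma~\ref{lem:skew}. So the vanishing of $\zeta_2$ becomes $\la z,az\ra=[az^2/2,a]$, and polarization yields~\eqref{eq:r2}.

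Finally, take $a=-1$. Then~\eqref{eq:r1} gives $[x,2]=0$ for all $x\in I$, so the vanishing of $\zeta_3$ means that $\la z,z^2\ra=0$. Taking the third difference and halving $x$, we get~\eqref{eq:r3}.
\end{proof}

\section{Proof of Theorem~\ref{thm:crit}}\label{sec:crit}

The implication (a)$\Rightarrow$(b) is obvious. In the first two subsections we prove (c)$\Rightarrow$(a). There $R=S\oplus I$ is as in (a), and $S$ satisfies (U1) and (U2).

\subsection{A derivation with values in symbols}

Two consequences of the hypotheses will be used. First, by (U2) and the equality $dy=\dl e^y$, the $R$-module $\Omega^1_R$ is generated by the forms $\dl u$. In particular, $\B$ is surjective. Second, a derivation $\partial$ of $S$ that kills $S^\flat$ is zero. Indeed, $(s,t)\mapsto t\,\partial s$ then factors through $S\otimes_AS$, and (U1) gives $\partial s=s\,\partial1=0$. In particular, $\Omega^1_S$ is generated by $da$, $a\in S^\flat$.

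For an abelian group $G$, we regard $\Hom_\Z(I,G)$ as an $R$-module by $(rf)(x)=f(rx)$.

\begin{proposition}\label{prop:T1}
For all $x\in I$ and $u\in R^*$, we have $\{u,e^x\}=-\{e^x,u\}$. There is a homomorphism
$$
T_1\;:\;I\otimes_R\Omega^1_R\longrightarrow K_2^M(R,I),\qquad x\otimes\dl u\longmapsto\{e^x,u\}.
$$
\end{proposition}
\begin{proof}
Put $M=\Hom_\Z(I,K_2^M(R,I))$. The homomorphism $S^*\to M$ that sends $u$ to $x\mapsto\{u,e^x\}+\{e^x,u\}$ kills $S^\flat$ by Lemma~\ref{lem:skew}. So it is admissible, and it comes from a derivation that kills $S^\flat$. Hence it is zero. Together with Lemma~\ref{lem:skew} and the decomposition $R^*=S^*\times(1+I)$, this proves the first claim.

By~\eqref{eq:r1}, the homomorphism $S^*\to M$, $u\mapsto[-,u]$, is admissible. So there is a derivation $\partial\colon S\to M$ with $(\partial u)(x)=[ux,u]$ for $u\in S^*$. Extend it additively to $R$ by $(\partial y)(x)=\la x,y\ra$ for $y\in I$. The Leibniz rule for two elements of $I$ is~\eqref{eq:r3}. For $s\in S$ and $y\in I$, it asserts the vanishing of
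$$
\delta_s(x,y)=\la x,sy\ra-\la sx,y\ra-(\partial s)(xy).
$$
This expression is additive in $s$, $x$, and $y$, and
$$
\delta_{st}(x,y)=\delta_s(x,ty)+\delta_t(sx,y).
$$
By~\eqref{eq:r2}, $\delta_a=0$ for $a\in S^\flat$, hence for all $a\in A$. It follows that $(s,t)\mapsto\delta_s(x,ty)$ factors through $S\otimes_AS$. Now (U1) gives $\delta_s(x,y)=\delta_1(x,sy)=0$.

Thus $\partial$ is a derivation of $R$. The corresponding $R$-linear map $\Omega^1_R\to M$ sends $\dl u$ to $[-,u]$, both for $u\in S^*$ and for $u=e^y$. Its adjoint is $T_1$.
\end{proof}

\subsection{The inverse of the Bloch map}

If $n\geqslant2$, assume also (U3).

\begin{lemma}\label{lem:T}
There is a homomorphism $T\colon I\otimes_R\Omega^n_R\to K^M_{n+1}(R,I)$ such that
$$
T(x\otimes\dl u_1\wedge\ldots\wedge\dl u_n)=\{e^x,u_1,\ldots,u_n\}.
$$
For $x,y\in I$ and any closed form $\theta\in\Omega^{n-1}_R$, it satisfies
\begin{equation}\label{eq:swap}
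T(x\otimes dy\wedge\theta)=-T(y\otimes dx\wedge\theta).
\end{equation}
\end{lemma}
\begin{proof}
Sending $u_1\otimes\ldots\otimes u_n$ to $x\mapsto\{e^x,u_1,\ldots,u_n\}$ defines an $R$-linear map
$$
(R\otimes_\Z R^*)^{\otimes_Rn}\longrightarrow\Hom_\Z\big(I,K^M_{n+1}(R,I)\big).
$$
By Proposition~\ref{prop:T1}, we can move $e^x$ next to any $u_i$ at the cost of a sign, and then use $T_1$. So our map kills the kernel of the surjection $R\otimes_\Z R^*\to\Omega^1_R$ in each factor, and it descends to $(\Omega^1_R)^{\otimes_Rn}$.

By the Steinberg relation, it kills all tensors that contain $da\otimes da$, $a\in R^\flat$, in adjacent positions. Since $2$ is invertible, it descends to $\Omega^n_R$ provided that $R$ satisfies (U3). To check this for $n\geqslant2$, compute in $\Sym^2_R(\Omega^1_R)$ modulo all $(da)^2$, $a\in R^\flat$. Products of two forms from $\Omega^1_S$ vanish by (U3) for $S$. For $a\in S^\flat$ and $y\in I$, the elements $a\pm y$ are special, whence $(dy)^2=da\cdot dy=0$. As the forms $da$ and $dy$ generate $\Omega^1_R$, the quotient is zero. This constructs $T$.

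Let $\theta=r\theta_0$, where $r\in R$ and $\theta_0=\dl u_2\wedge\ldots\wedge\dl u_n$. Interchanging $e^{rx}$ and $e^y$ gives
$$
T(x\otimes dy\wedge\theta)=-T(y\otimes d(rx)\wedge\theta_0)=-T(y\otimes dx\wedge\theta)-T(xy\otimes d\theta).
$$
By additivity, the outer terms are equal for every $\theta$, which implies~\eqref{eq:swap}.
\end{proof}

\begin{proof}[Proof of {\rm (c)$\Rightarrow$(a)}]
Define a multi-additive function $\Phi\colon R^{n+1}\to K^M_{n+1}(R,I)$ by its values on arguments from $S\cup I$. If all arguments lie in $S$, the value is zero. If $r_i\in I$, put
$$
\Phi(r_0,\ldots,r_n)=(-1)^i\,T(r_i\otimes dr_0\wedge\ldots\wedge\widehat{dr_i}\wedge\ldots\wedge dr_n).
$$
By~\eqref{eq:swap}, this does not depend on the choice of $i$. The function $\Phi$ is skew-symmetric, hence alternating, as its arguments can be halved. We claim that
\begin{equation}\label{eq:cyc}
\Phi(p,qr,r_2,\ldots,r_n)+\Phi(q,rp,r_2,\ldots,r_n)+\Phi(r,pq,r_2,\ldots,r_n)=0.
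\end{equation}
We may assume that all elements lie in $S\cup I$. If one of $p,q,r$ lies in $I$, say $p$, then~\eqref{eq:cyc} follows from
$$
p\otimes d(qr)-rp\otimes dq-pq\otimes dr=0.
$$
If $p,q,r\in S$ and some $r_j$ lies in $I$, it follows from
$$
dp\wedge d(qr)+dq\wedge d(rp)+dr\wedge d(pq)=0.
$$
In the remaining case all three terms vanish.

By~\eqref{eq:cyc} and skew-symmetry, $(r_1,\ldots,r_n)\mapsto\Phi(-,r_1,\ldots,r_n)$ is an alternating multi-derivation with values in the $R$-module $\Hom_\Z(R,K^M_{n+1}(R,I))$. Consequently,
$$
r_0\,dr_1\wedge\ldots\wedge dr_n\longmapsto\Phi(r_0,\ldots,r_n)
$$
is a well-defined homomorphism $\varphi$ on $\Omega^n_R$. It kills exact forms, since $\Phi(1,r_1,\ldots)=-\Phi(r_1,1,\ldots)=0$. By construction, $\varphi(x\omega)=T(x\otimes\omega)$ for $x\in I$. Hence~\eqref{eq:B} and Proposition~\ref{prop:T1} show that $\varphi\circ\B$ fixes the generators of $K^M_{n+1}(R,I)$. So $\B$ is injective as well as surjective.
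\end{proof}

\subsection{Necessity of the conditions}

Let $S$ be any ring in which $2$ is invertible. Write units of $S[\e]$ as $w_i=u_i(1+x_i\e)$, where $u_i\in S^*$ and $x_i\in S$. If $w_i+w_{i+1}=1$, then for some $a\in S^\flat$ and $z\in S$ we have
\begin{equation}\label{eq:st}
u_i=a,\qquad u_{i+1}=1-a,\qquad x_i=z/a,\qquad x_{i+1}=-z/(1-a).
\end{equation}

\begin{lemma}\label{lem:nec}
If the Bloch map on $K^M_{n+1}(S[\e],(\e))$ is bijective, then so is the map $\bigwedge^n_SL_S\to\Omega^n_S$.
\end{lemma}
\begin{proof}
Send a unit $w_i$ to $\lambda(u_i)+x_i\,v\in L_S\oplus Sv$, where $v$ is a free generator. In the situation of~\eqref{eq:st}, the images of $w_i$ and $w_{i+1}$ are proportional. So exterior multiplication defines a homomorphism from $K^M_{n+1}(S[\e])$ to $\bigwedge^{n+1}_S(L_S\oplus Sv)$. It maps the relative group onto $v\wedge\bigwedge^n_SL_S$. The Bloch map is this surjection followed by $\bigwedge^n_SL_S\to\Omega^n_S$.
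\end{proof}

\begin{proof}[Proof of {\rm (b)$\Rightarrow$(c)}]
Suppose that $\B$ is bijective for $n=1$. Lemma~\ref{lem:nec} gives (U2). Since $a^{-1}$ and $(1-a)^{-1}$ lie in $A$ for $a\in S^\flat$, formula~\eqref{eq:st} shows that
$$
\{w_1,w_2\}\longmapsto x_1\otimes x_2-x_2\otimes x_1
$$
defines a homomorphism $K_2^M(S[\e])\to S\otimes_AS$. We have $\B\{1+s\e,1+\e\}=s\e\,d\e=0$. So this symbol vanishes, and therefore so does its image $s\otimes1-1\otimes s$. This is (U1).

Suppose that $\B$ is also bijective for $n=2$. Let $Q$ be the quotient of $\Sym^2_S(\Omega^1_S)$ by all $(da)^2$, $a\in S^\flat$, and put $\omega_i=\dl u_i$. In the situation of~\eqref{eq:st}, we have $x_i\omega_{i+1}=x_{i+1}\omega_i$, and $\omega_i\omega_{i+1}=0$ in $Q$. Thus
$$
\{w_1,w_2,w_3\}\longmapsto x_1\omega_2\omega_3-x_2\omega_1\omega_3+x_3\omega_1\omega_2
$$
defines a homomorphism $K_3^M(S[\e])\to Q$. For $u,u'\in S^*$, the element $\{1+\e,u,u'\}+\{1+\e,u',u\}$ is killed by $\B$, so it vanishes. Its image is $2\dl u\cdot\dl u'$. By (U2), such products generate $Q$, whence $Q=0$.
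\end{proof}

\section{Proof of Theorem~\ref{thm:stab}}\label{sec:stab}

Given a homomorphism $l$ from $S^*$ to an $S$-module, put $D(u)=u\,l(u)$. Then $D(uv)=uD(v)+vD(u)$, and $D(-u)=-D(u)$ because $2$ is invertible. Considering the special element $u/(u+v)$, we see that $l$ is admissible if and only if
\begin{equation}\label{eq:add}
D(u+v)=D(u)+D(v)\qquad\text{whenever }u,\ v,\ u+v\in S^*.
\end{equation}

\subsection{Sufficient conditions}

\begin{proof}[Proof of Theorem~\ref{thm:stab}{\rm (i)}]
Given $u\in S^*$, choose a unit $a$ such that $a-1$, $a-u$, and $a-u^{-1}$ are units. Then $a$, $au$, and $a/u$ are special, so $u=(au)a^{-1}\in A$. Every element of $S$ is a difference of two units. Hence $A=S$, which gives (U1).

In the module $Q$ from the previous proof, we have $(\dl a)^2=(\dl a\pm\dl u)^2=0$. Thus $(\dl u)^2=0$ for all units $u$. Polarization gives $Q=0$, that is, (U3).

To prove (U2), let $l$ be admissible. For $s\in S$ and a unit $t$ such that $s+t$ is a unit, put
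$$
f_s(t)=D(s+t)-D(t).
$$
If $t'$ is another such unit, choose a unit $w$ such that $w+s$, $w-t$, and $w-t'$ are units. By~\eqref{eq:add},
$$
D(s+w)-D(s+t)=D(w-t)=D(w)-D(t).
$$
So $f_s(t)=f_s(w)$, and likewise $f_s(t')=f_s(w)$. Denote the common value by $\partial s$. Choosing $t$ such that $t$, $t+s$, and $t+s+s'$ are units, we get $\partial(s+s')=\partial s+\partial s'$. By~\eqref{eq:add}, $\partial$ extends $D$. Since units generate $S$ additively, $\partial$ is a derivation, and it is the only one extending $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}{\rm (ii)}]
Any homomorphism $S\to\bF_3$ sends all special elements to $-1$. So two such homomorphisms agree on $A$, and they coincide if (U1) holds.

Conversely, all residue fields other than $\bF_3$ have at least five elements. If $\bF_3$ does not occur, then $S$ is weakly $4$-fold stable by the Chinese remainder theorem. Suppose that there is exactly one homomorphism $\chi\colon S\to\bF_3$. The choices in the previous proof are possible in all the other residue fields, so only $\chi$ needs attention. For (U1) and (U3), replace $u$ by $-u$ if necessary so that $\chi(u)=1$, and take $\chi(a)=-1$.

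We turn to (U2). If $\chi(s)=0$, the equality $f_s(t)=f_s(-s-t)$ allows us to assume that $\chi(t)=\chi(t')=1$. Taking $\chi(w)=-1$, we get $f_s(t)=f_s(t')$ as before. If $\chi(s)\ne0$, then necessarily $\chi(t)=\chi(t')$, and
$$
f_s(t)-f_s(t')=f_{t-t'}(s+t')-f_{t-t'}(t')=0
$$
by the case just treated. So $\partial$ is well defined and extends $D$. The proof of $\partial(s+s')=\partial s+\partial s'$ goes through when $\chi(s')=0$. Moreover, $\partial k=0$ for $k=0,\pm1,\pm2$. Every element of $S$ has the form $k+y$ with $k\in\{0,\pm1\}$ and $\chi(y)=0$, so $\partial$ is additive. We conclude as before.
\end{proof}

\subsection{A weakly $3$-fold stable counterexample}

We start from an admissible homomorphism that does not come from a derivation, and we adjoin units while preserving admissibility.

\begin{lemma}\label{lem:ext}
Let $E$ be a $\Q$-subalgebra of a field $F$, let $t\in F$ be transcendental over $E$, and let $l\colon E^*\to F$ be admissible. Let $c_1,c_2,c_3\in E$ be distinct, and suppose that there is no $t_0\in E$ with all $t_0-c_i$ in $E^*$. Then $l$ extends to an admissible homomorphism on the units of
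$$
E'=E\big[t,(t-c_1)^{-1},(t-c_2)^{-1},(t-c_3)^{-1}\big].
$$
\end{lemma}
\begin{proof}
The elements $t-c_i$ are prime in $E[t]$, so the group of units of $E'$ is the product of $E^*$ and the free abelian group on these elements. For any $m_1,m_2,m_3\in F$, we can therefore extend $l$ by setting $D(t-c_i)=-m_i$.

A special element of $E'$ outside $E$ comes from a relation $P_1+P_2+P_3=0$. Here the $P_j$ are pairwise coprime polynomials, not all constant, and each is a unit of $E$ times a monomial in the $t-c_i$. We have to arrange that $\sum D(P_j)=0$. This condition does not change when the relation is multiplied by a unit. By the Mason--Stothers theorem, the largest degree of the $P_j$ is less than the number of distinct roots of $P_1P_2P_3$. So it is at most two.

If it equals two, then all three $c_i$ occur as roots. The squares $(t-c_i)^2$ are linearly independent, so up to a unit the relation is one of
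$$
(t-c_i)^2-(t-c_j)(t-c_k)=\beta,\qquad(t-c_i)^2-(t-c_j)^2=\beta(t-c_k),
$$
where $\beta\in E^*$. In both cases $\{c_1,c_2,c_3\}=\{c-\gamma,c,c+\gamma\}$ with $\gamma\in E^*$. Then $t_0=c+2\gamma$ contradicts the hypothesis.

Two types of linear relations remain. The first is $(t-c_i)-(t-c_j)=c_j-c_i$, where $c_j-c_i\in E^*$. It requires
\begin{equation}\label{eq:m1}
m_j-m_i=D(c_j-c_i).
\end{equation}
The second is $\sum\alpha_i(t-c_i)=0$, where $\alpha_i\in E^*$. Here $\sum\alpha_i=0$, so $\sum D(\alpha_i)=0$, and the requirement is
\begin{equation}\label{eq:m2}
\textstyle\sum_i\big(\alpha_im_i+c_iD(\alpha_i)\big)=0.
\end{equation}
The triple $(\alpha_1,\alpha_2,\alpha_3)$ is proportional to $(c_2-c_3,c_3-c_1,c_1-c_2)$. Hence, up to a unit, there is at most one relation of the second type. If there is one, then either all or none of the differences $c_j-c_i$ are units of $E$.

If all differences are units, then equations~\eqref{eq:m1} are consistent by~\eqref{eq:add}. They imply~\eqref{eq:m2}, as one sees by substituting $(\alpha_i)=(c_2-c_3,c_3-c_1,c_1-c_2)$. Otherwise, we have either the single equation~\eqref{eq:m2}, or equations~\eqref{eq:m1} for at most two pairs $\{i,j\}$. In each case there is a solution.
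\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}{\rm (iii)}]
Let $F=\Q(x,y_1,y_2,\ldots,t_1,t_2,\ldots)$. Put
$$
f=x^2+x+1,\qquad E_0=\Q[x,y_1,y_2,\ldots][x^{-1},f^{-1}].
$$
The units of $E_0$ are $c\,x^if^j$, where $c\in\Q^*$ and $i,j\in\Z$. All special elements of $E_0$ lie in $\Q$. Indeed, any other one would give, after clearing denominators, a relation $c\,x^i+c'f^j=1$ with $i,j>0$, or a relation $c\,x^if^j+c'=1$ with $(i,j)\ne(0,0)$. Both are impossible, since $f^j$ has at least three non-zero coefficients for $j>0$. So $l(c\,x^if^j)=j$ is an admissible homomorphism $E_0^*\to F$.

Construct a chain of countable rings $E_0\subset E_1\subset\ldots$ in $F$, arranged so that every triple of distinct elements of the union $S$ is treated at some step. At each step, either the current ring already contains $t_0$ with all $t_0-c_i$ invertible, or we apply Lemma~\ref{lem:ext} with a new variable $t_k$. Considering triples that contain $0,-r_1,-r_2$, we see that $S$ is weakly $3$-fold stable.

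We obtain an admissible homomorphism $l\colon S^*\to F$ with $l(x)=0$ and $l(f)=1$. It does not come from a derivation, since $\partial x=0$ implies $\partial f=0$. Thus the surjection $L_S\otimes_SF\to\Omega^1_S\otimes_SF$ has a non-zero kernel. These vector spaces are infinite-dimensional, so the $n$-th exterior power of this map has a non-zero kernel for every $n\geqslant1$. By Lemma~\ref{lem:nec}, the Bloch map is not bijective. It is surjective, because units generate $S$ additively.
\end{proof}

\section{Non-split extensions}\label{sec:nonsplit}

\subsection{Cyclic homology and cdh-descent}

We work with schemes of finite type over $\Q$. Let $HH$, $HC$, $HN$, and $HP$ denote Hochschild, cyclic, negative cyclic, and periodic cyclic homology over $\Q$. For a presheaf of spectra $E$, let $E_{cdh}$ be its cdh-fibrant replacement, and let $\mathcal F_E$ be the homotopy fibre of $E\to E_{cdh}$. We use the following results.
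\begin{itemize}
\item[(H1)] One has $HP\simeq HP_{cdh}$. The Chern character $K\to HN$ and the Connes map $HC[1]\to HN$ induce natural equivalences $\mathcal F_K\simeq\mathcal F_{HN}\simeq\mathcal F_{HC}[1]$. See~\cite{CHSW} and~\cite[Theor.\,1.2, Theor.\,1.6]{CHW}.
\item[(H2)] The Hodge decomposition splits off, from the fibre sequence $HN\to HP\to HC[2]$, natural direct summands
$$
HN^{(n+1)}\longrightarrow HP^{(n+1)}\longrightarrow HC^{(n)}[2].
$$
One has $HC^{(n)}_n(R)=\Omega^n_R/d\,\Omega^{n-1}_R$ and $\pi_mHN^{(i)}_{cdh}(X)=\mathbb H^{2i-m}_{cdh}(X,\Omega^{\geqslant i})$. See~\cite[\S\,4.6]{Lo},~\cite{We}, and~\cite[Prop.\,2.1, Theor.\,2.2]{CHW}.
\end{itemize}
In particular, $\pi_{n+2}HN^{(n+1)}_{cdh}=\mathbb H^n_{cdh}(-,\Omega^{\geqslant n+1})=0$. By the long exact sequence, the composition
\begin{equation}\label{eq:HP}
HP^{(n+1)}_{m+2}(R)\longrightarrow HC^{(n)}_m(R)\longrightarrow\pi_mHC^{(n)}_{cdh}(R)
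\end{equation}
is injective for $m=n$ and surjective for $m=n+1$.

Let $I\subset R$ be nilpotent, and write $E(R,I)$ for the homotopy fibre of $E(R)\to E(R/I)$. Since $E_{cdh}(R)\simeq E_{cdh}(R/I)$, we have $E(R,I)\simeq\mathcal F_E(R,I)$. Thus the map $E(R,I)\to E(R)$ factors naturally through $\mathcal F_E(R)$, and (H1) gives Goodwillie's isomorphism~\cite{Go}
$$
\kappa\;:\;HC_n(R,I)\stackrel{\sim}\longrightarrow K_{n+1}(R,I).
$$

\begin{lemma}\label{lem:cdh}
Let $R$ be a finitely generated $\Q$-algebra and $w\in HC^{(n)}_n(R,I)$. Then $\kappa(w)$ maps to zero in $K_{n+1}(R)$ if and only if the image $\bar w\in\Omega^n_R/d\,\Omega^{n-1}_R$ of $w$ is zero.
\end{lemma}
\begin{proof}
Suppose that $\kappa(w)$ maps to zero. Applying the Chern character, we see that the Connes map kills $\bar w$. So $\bar w$ is the image of some $h\in HP^{(n+1)}_{n+2}(R)$. Being a relative class, $\bar w$ vanishes in $\pi_nHC^{(n)}_{cdh}(R)$. The injectivity in~\eqref{eq:HP} gives $h=0$, whence $\bar w=0$.

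Conversely, the surjectivity in~\eqref{eq:HP} implies that $\pi_n\mathcal F_{HC^{(n)}}(R)\to HC_n^{(n)}(R)$ is injective. So if $\bar w=0$, then $w$ maps to zero in $\pi_n\mathcal F_{HC}(R)$. By (H1), $\kappa(w)$ maps to zero in $\pi_{n+1}\mathcal F_K(R)$, and hence in $K_{n+1}(R)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Q}}

We first identify symbols in a universal case. Let
$$
U=\Q[t_1^{\pm1},\ldots,t_n^{\pm1},t]/(t^N),\qquad J=(t).
$$
This pair splits, so its relative groups are summands of the absolute ones. Let $w_0\in HC^{(n)}_n(U,J)$ be the class of $t\dl t_1\wedge\ldots\wedge\dl t_n$. We claim that
\begin{equation}\label{eq:univ}
\kappa(w_0)=\pm\{e^t,t_1,\ldots,t_n\},
\end{equation}
where the sign depends only on $n$.

The Chern character lifts the Dennis trace $K\to HH$. Hence the trace composed with $\kappa$ is the Connes operator $HC_n(U,J)\to HH_{n+1}(U,J)$. This operator is injective, because the periodicity operator vanishes on the positive part of the cyclic homology of a graded $\Q$-algebra~\cite[Theor.\,4.1.13]{Lo}. So it suffices to compare the traces of the two sides of~\eqref{eq:univ}. The Connes operator acts on forms as $d$. The Dennis trace is multiplicative and sends a unit $u$ to $\dl u$. See~\cite[\S\,2.3, \S\,8.4]{Lo} for these facts. Up to sign, both traces are therefore the class of $dt\wedge\dl t_1\wedge\ldots\wedge\dl t_n$, which proves~\eqref{eq:univ}.

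Now let $(R,I)$ be as in the theorem. Take finitely many elements $x_j\in I$ and $u_{j1},\ldots,u_{jn}\in R^*$. We claim that
$$
\sum_j\{e^{x_j},u_{j1},\ldots,u_{jn}\}=0\ \text{ in }K_{n+1}(R)
$$
if and only if the form $\sum_jx_j\dl u_{j1}\wedge\ldots\wedge\dl u_{jn}$ lies in $d\,\Omega^{n-1}_R$. Both $K_{n+1}$ and $\Omega^n/d\,\Omega^{n-1}$ commute with filtered colimits, so we may assume that $R$ is finitely generated. Each $j$ defines a map $(U,J)\to(R,I)$. Let $w$ be the sum of the images of $w_0$ under these maps. The claim follows from~\eqref{eq:univ} and Lemma~\ref{lem:cdh} applied to $w$. Since symbols in Quillen $K$-theory are skew-symmetric, this proves (i).

For (ii), note that units generate $R$ additively. The target of $\Bb$ is the image of $\Omega^n_{R,I}$, so $\Bb$ is surjective. Next, $K^M_{n+1}(R,I)$ is a quotient of the $\Q$-vector space
$$
V=\bigoplus_{i=0}^n(R^*)^{\otimes i}\otimes I\otimes(R^*)^{\otimes(n-i)}.
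$$
The kernel of $\Bb$ is the image of the kernel of a $\Q$-linear map $V\to\Omega^n_R/d\,\Omega^{n-1}_R$. Hence it is divisible.

On the other hand, for a ring with many units, there is a homomorphism $K_{n+1}(R)\to K^M_{n+1}(R)$ whose composition with $K^M_{n+1}(R)\to K_{n+1}(R)$ is multiplication by $\pm n!$. This theorem is due to Nesterenko and Suslin~\cite{NS} in the local case and to Guin~\cite{Gu} in general; see also~\cite[\S\,2]{MM}. (The relation $\{u,-u\}=0$, sometimes included in the definition of Milnor $K$-groups, holds automatically here by~\cite[Lem.\,3.6]{Mo}.) By (i), the divisible group $\Ker(\Bb)$ is killed by $n!$, so it is zero. \qed

\subsection{Counterexamples}

\begin{proposition}\label{prop:counter}
Let $n=1$.
\begin{itemize}
\item[(i)] There is a $\Q$-algebra $R$, weakly $k$-fold stable for all $k$, with an ideal $I$ of square zero for which $\Bb$ is not injective.
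\item[(ii)] For every odd prime $p$, there is a local $\overline{\bF}_p$-algebra $R$ with an ideal $I$ of square zero for which~\eqref{eq:B} does not define a map to $\Omega^1_R/dR$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) Put
$$
P=\Q[x,y,z]\big/(x,y,z)\cdot(xy,yz,zx),\qquad J=(xy,yz,zx)\subset P.
$$
Let $R=P((t))$ and $I=J((t))$. Adding $t^{-m}$ with $m\gg0$ makes any finitely many elements of $R$ invertible, so $R$ is weakly $k$-fold stable for all $k$. Consider the element
$$
\xi=\{1+yz/t,\,1+xt\}+\{1+zx/t,\,1+yt\}+\{1+xy/t,\,1+zt\}\in K_2^M(R,I).
$$
Since $x,y,z$ kill $I$, we have $\Bb(\xi)=yz\,dx+zx\,dy+xy\,dz=d(xyz)=0$. We show that $\xi\ne0$.

For $f\in R$, let $f_0,f_x,f_{yz}\in\Q((t))$ be the coefficients of $1$, $x$, $yz$ in the monomial basis of $P$. The ring $R/I$ embeds into the product of $\Q[x]((t))$, $\Q[y]((t))$, and $\Q[z]((t))$. A unit of each factor has its leading coefficient in $\Q^*$. Comparing at $x=y=z=0$, we see that every unit of $R/I$ lies in $t^\nu\big(\Q^*+t(P/J)[[t]]\big)$ for some $\nu\in\Z$.

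Therefore, with $G=t^\Z\cdot P[[t]]^*$, every $u\in R^*$ has the form $u'(1+g)$, where $u'\in G$ and $g\in I$. The element $g$ is unique modulo $J[[t]]$. We obtain homomorphisms
$$
\alpha(u)=g_{yz}\in\Q((t))/\Q[[t]],\qquad\beta(u)=u_x/u_0\in t\,\Q[[t]].
$$
Let $\psi(u,v)\in\Q$ be the constant term of $\alpha(u)\beta(v)-\alpha(v)\beta(u)$. It is well defined and bimultiplicative.

For $a\in R^\flat$, lift the image of $a$ in $R/I$ monomial by monomial. This gives $a=a'+g$ with $a',1-a'\in G$ and $g\in I$. Then
$$
\alpha(a)=\frac{g_{yz}}{a_0},\quad\alpha(1-a)=-\frac{g_{yz}}{1-a_0},\quad\beta(a)=\frac{a_x}{a_0},\quad\beta(1-a)=-\frac{a_x}{1-a_0}.
$$
So $\psi(a,1-a)=0$, and $\psi$ descends to $K_2^M(R)$. Finally, $\psi(\xi)=1$.

(ii) Let $R=\overline{\bF}_p[s]/(s^{2p})$ and $I=(s^p)$. By Lemma~\ref{lem:skew} and its proof applied to the unit $-(1+s)$, which is special, we have $\{1+s,1+s\}=\{-1,1+s\}$. This symbol vanishes, since $1+s$ is a square. Hence
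$$
\{1+s^p,1+s\}=p\,\{1+s,1+s\}=0.
$$
However, $\Omega^1_R$ is free on $ds$, and the form $s^p\,ds/(1+s)$ has a non-zero coefficient at $s^{2p-1}ds$. So this form is not exact.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:der}}

The map $R_k\to R_k/I_k$ has the section $(r_0,\ldots,r_k)\mapsto(r_0;r_0,\ldots,r_k)$. We have $I_k^N=0$, and $R_k$ is weakly $4$-fold stable, being a nilpotent extension of $R/I$. The Bloch map depends only on the pair and is functorial. So Theorem~\ref{thm:stab}(i) gives an isomorphism of simplicial abelian groups
\begin{equation}\label{eq:simp}
K^M_{n+1}(R_\bullet,I_\bullet)\simeq\Omega^n_{R_\bullet,I_\bullet}/d\,\Omega^{n-1}_{R_\bullet,I_\bullet}.
\end{equation}

For a ring $E$, put $C(E)=(\LL\Omega^\bullet_E/F^{n+1})[n]$. This complex lies in non-positive degrees, and $H^0C(E)=\Omega^n_E/d\,\Omega^{n-1}_E$. It has a finite filtration whose graded pieces are shifted derived exterior powers of the cotangent complex. Hence it commutes with geometric realizations of simplicial rings.

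The simplicial rings $R_\bullet$ and $R_\bullet/I_\bullet$ are the \v Cech nerves of the surjections $R_0\to R$ and $R\to R/I$. So they are resolutions of $R$ and $R/I$. Consequently, the fibre $C(R,I)$ of $C(R)\to C(R/I)$, which is the shifted cone in the theorem, is the realization of $C(R_\bullet,I_\bullet)$. By the splitting, each $C(R_k,I_k)$ lies in non-positive degrees, and its $H^0$ equals $\Omega^n_{R_k,I_k}/d\,\Omega^{n-1}_{R_k,I_k}$. Thus $H^0C(R,I)$ is $\pi_0$ of the right hand side of~\eqref{eq:simp}. \qed

\end{document}
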